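\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pst}{P^{\rm st}}
\newcommand{\sth}{\sigma_{\rm th}}
\newcommand{\sFP}{\sigma_{\rm FP}}
\newcommand{\sG}{\sigma_{\rm G}}
\newcommand{\negl}{O(\Omega^{-\infty})}
\DeclareMathOperator{\Tr}{Tr}

\title{Crossover from Thermodynamic Entropy Production\\ to Irreversible Circulation of Fluctuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady states of master equations with a large system size $\Omega$ are studied. Their entropy production is of order $\Omega$, whereas that of the Fokker-Planck equation given by the $\Omega$-expansion is of order one. Tomita and Sano expressed the latter through the irreversible circulation of fluctuation, and bridged the gap in two linear examples by a hypothetical path weight principle. In this paper, we prove that the two entropy productions are limiting values of one quantity, the entropy production of the master equation observed at intervals $\tau$. Uniformly in $\tau$, this quantity is asymptotically the sum of a random-walk term $\Omega\Phi(\Omega\tau)$ and a Gaussian term due to the circulation. This {\it crossover law} holds for nonlinear systems at a stable fixed point, at any distance from equilibrium. Between the two limits there is a power law $\Omega^{2-k}\tau^{1-k}$, where $k$ is the order of the first nonvanishing odd jump moment, and we determine its coefficient. As a consequence, for $\tau\to0$ the Fokker-Planck value is obtained if and only if $\tau\gg\Omega^{-(k-2)/(k-1)}$. Generically this means $\tau\gg\Omega^{-1/2}$, which is far longer than the time $\Omega^{-1}$ between reactions. We also explain why the path weight principle works in the linear examples, and show that it fails in general.
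\end{abstract}

\section{Introduction}\label{sec1}

A nonequilibrium steady state (NESS) produces entropy, and its fluctuations in general circulate. Both properties have been studied since the 1970s. For the master equation, the entropy production was obtained by Schnakenberg \cite{Schnakenberg}, and Gaspard identified it with the difference between the time-reversed and the ordinary entropies per unit time \cite{Gaspard}. For a system of size $\Omega$ its leading term is $\Omega\sth$, where $\sth$ is the thermodynamic sum of fluxes times affinities. On the other hand, the $\Omega$-expansion \cite{vanKampen,KMK} leads to a linear Fokker-Planck equation. Its departure from detailed balance is measured by an antisymmetric matrix $\alpha$, the irreversible circulation of fluctuation of Tomita and Tomita \cite{TT}.

Tomita and Sano \cite{TS} calculated the entropy production of this Fokker-Planck equation. Their formula is
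\begin{equation}
\sFP=-\Tr(\alpha D^{-1}\alpha g),
\label{eq:TS}
\end{equation}
where $D$ is the diffusion matrix, $g$ is the inverse of the variance matrix, and $k_B=1$. It is of order one and therefore cannot equal $\Omega\sth$. They attributed the discrepancy to the loss of the discrete events, and proposed a {\it path weight principle} to restore them. The principle was offered as a hypothesis and tested on two linear systems. Its general validity was left open.

The discrepancy has since been examined from several sides. Horowitz showed that the diffusion approximations are thermodynamically consistent only at equilibrium \cite{Horowitz}. Busiello et al.\ showed that they underestimate the entropy production by an amount that depends on the microscopic rates \cite{Busiello}; see also the review \cite{FE}. Recently, Maes et al.\ analyzed how local detailed balance is violated at the Gaussian level \cite{Maes}. These works explain why the two values differ. However, they do not determine under which conditions Eq.~(\ref{eq:TS}) describes the irreversibility of the master equation itself.

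Another line of work concerns finite resolution, which lowers the apparent entropy production \cite{GPV,CFH,YH}. Two studies are closest to ours. In simulations of a three-state network, Muy et al.\ found that the reduction depends only on the ratio of the sampling interval to the time between reactions \cite{Muy}. For Langevin equations with Poisson noise, observed with finite resolution in space and time, Lucente et al.\ argued from the central limit theorem that the Gaussian value appears once an interval contains many jumps \cite{Lucente}.

In this paper, we determine the entropy production $\sigma_\Omega(\tau)$ of the master equation sampled at intervals $\tau$, on all time scales at once. Under the assumptions (A1)--(A4) of \S\ref{sec2}, we prove the {\it crossover law}
\begin{equation}
\bigl|\sigma_\Omega(\tau)-\Omega\Phi(\Omega\tau)-\sG(\tau)\bigr|
\le C\,\Omega^{-1/(15k)}\bigl[1+\Omega\Phi(\Omega\tau)\bigr]
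\qquad\text{for all }\tau>0 .
\label{eq:main}
\end{equation}
Here $\Phi$ and $\sG$ are explicit functions independent of $\Omega$, with $\Phi(0)=\sth$ and $\sG(0)=\sFP$. The integer $k\ge3$ is the order of the first nonvanishing odd jump moment, and $\Phi(s)$ decays as $s^{1-k}$. The first term accounts for the scaling seen by Muy et al. Its slow decay shows that, when the particle numbers are resolved, many jumps per interval are not enough to give the Gaussian value. To our knowledge, neither the law (\ref{eq:main}) nor the resulting time scale $\Omega^{-(k-2)/(k-1)}$ has been obtained before.

The paper is arranged as follows. In \S\ref{sec2}, the assumptions are stated and the quantities in Eq.~(\ref{eq:main}) are defined. In \S\ref{sec3}, the two-time probability is evaluated with a small relative error. In \S\ref{sec4}, the crossover law is proved. Two examples are treated in \S\ref{sec5}, and the path weight principle is examined in \S\ref{sec6}. Concluding remarks are given in \S\ref{sec7}.

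\section{Master equation, $\Omega$-expansion, and sampled entropy production}\label{sec2}

\subsection{Master equation}

The state is $X\in\mathbb Z^N$, and the jump $X\to X+r$ occurs at the rate $W_r(X)$:
\begin{equation}
\frac{\partial}{\partial t}P(X;t)=\sum_{r\in R}\bigl[W_r(X-r)P(X-r;t)-W_r(X)P(X;t)\bigr].
\end{equation}
The set $R=-R$ of jumps is finite and generates the lattice $\mathbb Z^N$. Conserved quantities are removed beforehand by choosing a basis of the lattice generated by the jumps. The process is irreducible on its state space and positive recurrent. We denote its steady distribution by $\Pst$, its transition probability by $P_t(X,Y)$, and its generator by ${\cal L}f(X)=\sum_rW_r(X)[f(X+r)-f(X)]$.

We put $x=X/\Omega$ and assume the following for large $\Omega$.
\begin{itemize}
\item[(A1)] All lattice points with $x$ in a fixed neighborhood of a point $x^*$ are states. There $W_r(X)=\Omega w_r(x)+O(1)$ uniformly, with positive $C^2$ functions $w_r(x)$. The drift $c_1(x)=\sum_r r\,w_r(x)$ vanishes at $x^*$, and all eigenvalues of its Jacobian $K$ at $x^*$ have negative real parts.
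\item[(A2)] $W_r(X)>0$ if and only if $W_{-r}(X+r)>0$, and then $|\log W_r(X)|\le C\log(\Omega+|X|)$.
\item[(A3)] For every $\varepsilon>0$ and every $n$, $\sum_{|x-x^*|>\varepsilon}(\Omega+|X|)^n\Pst(X)\to0$ as $\Omega\to\infty$.
\item[(A4)] $w_r(x^*)\ne w_{-r}(x^*)$ for some $r$.
\end{itemize}
Reversible mass-action networks satisfy (A2), and they satisfy (A1) at a positive, linearly stable fixed point. Condition (A3) says that the NESS is concentrated at $x^*$. It holds for the product-Poisson distributions of complex-balanced networks \cite{ACK}, and a nonlinear family is checked in \S\ref{sec5-2}. Condition (A4) says that the state is out of equilibrium.

Hereafter $w_r$ means $w_r(x^*)$. The letters $C$ and $c$ denote positive constants independent of $\Omega$, of the times and of the states. A quantity is called {\it negligible}, and written $\negl$, if it is uniformly $O(\Omega^{-n})$ for every $n$. For two states $X$ and $Y$ we write
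\begin{equation}
\xi=\frac{X-\Omega x^*}{\sqrt\Omega},\qquad \eta=\frac{Y-\Omega x^*}{\sqrt\Omega},\qquad z=Y-X .
\end{equation}

We shall need one consequence of stability. Let $Q$ be the positive matrix with $K^TQ+QK=-1$, and let $U_n=(1+\xi\cdot Q\xi)^n$. For $|x-x^*|\le\varepsilon$ we have $\Omega^{-1/2}\sum_r rW_r=K\xi+O(\varepsilon|\xi|+\Omega^{-1/2})$. Thus, for small $\varepsilon$, Taylor's formula gives
\begin{equation}
{\cal L}U_n\le-c_n'U_n+C_n'\qquad(|x-x^*|\le\varepsilon),
\label{eq:lyap}
\end{equation}
with positive constants $c_n'$ and $C_n'$. The steady average of ${\cal L}U_n$ vanishes, and the region $|x-x^*|>\varepsilon$ contributes $o(1)$ to it by (A2) and (A3). Therefore all steady moments of $\xi$ are bounded uniformly in $\Omega$.

\subsection{$\Omega$-expansion}

The jump moments and the thermodynamic entropy production per unit size are
\begin{equation}
c_n=\sum_r w_r\,r^{\otimes n},\qquad \sth=\sum_r w_r\log\frac{w_r}{w_{-r}}>0 .
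\end{equation}
We have $c_1=0$, and $D=c_2/2$ is positive definite. The $\Omega$-expansion gives the Ornstein-Uhlenbeck process with drift $K\xi$ and diffusion matrix $D$. Its steady density $\varphi$ is Gaussian with variance $V=g^{-1}$, where \cite{TT}
\begin{equation}
KV+VK^T+2D=0,\qquad \alpha=\tfrac12(VK^T-KV),\qquad K=-(D+\alpha)g .
\label{eq:alpha}
\end{equation}
Its transition density $p_t(\xi,\eta)$ is Gaussian in $\eta$, with mean $e^{tK}\xi$ and variance $V_t=V-e^{tK}Ve^{tK^T}$.

The odd moments depend only on the net fluxes $w_r-w_{-r}$. Let $k$ be the smallest odd integer with $c_k\neq0$. Then $3\le k\le|R|-1$. Indeed, choose $\vartheta$ so that the numbers $(\vartheta\cdot r)^2$ are nonzero and differ between different pairs $\pm r$. If $c_1,c_3,\dots,c_{|R|-1}$ all vanished, contraction with $\vartheta$ would give a Vandermonde system forcing every net flux to vanish, contrary to (A4). We put
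\begin{equation}
A_k=\frac{2\|c_k\|^2}{k!},\qquad \|c_k\|^2=\sum_{r,r'}w_rw_{r'}\,(r\cdot c_2^{-1}r')^k>0 .
\label{eq:Ak}
\end{equation}

\subsection{Sampled entropy production}\label{sec2-3}

The NESS observed at the times $0,\tau,2\tau,\dots$ is a Markov chain. Its two-time probability and its detailed imbalance are
\begin{equation}
\mu(X,Y)=\Pst(X)P_\tau(X,Y),\qquad F(X,Y)=\log\frac{\mu(X,Y)}{\mu(Y,X)} .
\end{equation}
Its entropy production per unit time \cite{Gaspard} is $\sigma_\Omega(\tau)=\Sigma_\Omega(\tau)/\tau$, where
\begin{equation}
\Sigma_\Omega(\tau)=\sum_{X,Y}\mu F=\sum_{X,Y}\mu\,\Gamma(F),\qquad \Gamma(x)=x\tanh\frac x2 .
\end{equation}
The second form follows by pairing $(X,Y)$ with $(Y,X)$. It remains valid when the sum is restricted to a {\it symmetric} set, i.e., a set invariant under this exchange. We have $0\le\Gamma(x)\le x^2/2$ and $\Gamma''(x)=1+O(|x|)$. Since $|\Gamma'|\le C\sqrt\Gamma$ and $\Gamma''$ is bounded,
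\begin{equation}
|\Gamma(x+d)-\Gamma(x)|\le C\bigl(|d|\sqrt{\Gamma(x)}+d^2\bigr).
\label{eq:Gamma}
\end{equation}

The logarithm of the probability ratio of a steady path on $[0,\tau]$ and its reverse is
\begin{equation}
S=\sum_{\rm jumps}f_r(X),\qquad f_r(X)=\log\frac{\Pst(X)W_r(X)}{\Pst(X+r)W_{-r}(X+r)} .
\end{equation}
Its mean is $\tau\sigma_\Omega(0)$, where $\sigma_\Omega(0)=\sum_{X,r}\Pst W_rf_r$ is the Schnakenberg-Gaspard expression. The average of $e^{-S}$ at fixed end points is $e^{-F}$. Hence $F\le\langle S\,|\,X,Y\rangle$ by Jensen's inequality. The same argument applies to $n$ steps of the sampled chain, and we obtain the standard inequalities \cite{GPV}
\begin{equation}
\sigma_\Omega(n\tau)\le\sigma_\Omega(\tau)\le\sigma_\Omega(0)\qquad(n=1,2,\dots).
\label{eq:mono}
\end{equation}
By Fatou's lemma, $\sigma_\Omega(\tau)\to\sigma_\Omega(0)$ as $\tau\to0$ at fixed $\Omega$.

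Rare pairs are controlled as follows. Stationarity gives $\Pst(X)W_r(X)\le\Pst(X+r)\sum_{r'}W_{r'}(X+r)$. With (A2) and the antisymmetry of $f_r$, this yields $|f_r(X)|\le C\log(\Omega+|X|)$. Splitting $S$ into a martingale and its compensator, we find
\[
\langle S^2\rangle\le2\tau\Bigl\langle\sum_rW_rf_r^2\Bigr\rangle+2\tau^2\Bigl\langle\Bigl(\sum_rW_rf_r\Bigr)^2\Bigr\rangle\le\Omega^C
\]
for $\tau\le\log^2\Omega$. For these $\tau$ and any symmetric set ${\cal B}$, the Schwarz inequality gives
\begin{equation}
0\le\sum_{\cal B}\mu\,\Gamma(F)\le\langle S\,{\bf 1}_{\cal B}\rangle\le\Omega^C\mu({\cal B})^{1/2}.
\label{eq:tail}
\end{equation}

We now define the two functions in Eq.~(\ref{eq:main}). The first belongs to the random walk $Z_s$ that starts at $0$ and jumps by $r$ at the constant rate $w_r$. With $q_s(z)={\rm Prob}(Z_s=z)$, we set
\begin{equation}
\ell_s(z)=\log\frac{q_s(z)}{q_s(-z)},\qquad \Psi(s)=\sum_zq_s\ell_s=\sum_zq_s\Gamma(\ell_s),\qquad \Phi(s)=\frac{\Psi(s)}s .
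\label{eq:Phi}
\end{equation}
The second belongs to the Ornstein-Uhlenbeck process. With $G_\tau(\xi,\eta)=\varphi(\xi)p_\tau(\xi,\eta)$, we set
\begin{equation}
\Lambda(\xi,\eta)=\log\frac{G_\tau(\xi,\eta)}{G_\tau(\eta,\xi)},\qquad \tau\sG(\tau)=\int G_\tau\Lambda=\int G_\tau\Gamma(\Lambda).
\end{equation}
Put $M=e^{\tau K}$. The terms from $\varphi$ cancel in the integral, which equals $\frac12\Tr\{V_\tau^{-1}[{\rm Var}(\xi-M\eta)-V_\tau]\}$. Since $\langle\eta\xi^T\rangle=MV$, we obtain
\begin{equation}
\sG(\tau)=\frac1\tau\Tr\bigl[V_\tau^{-1}M(VM^T-MV)\bigr].
\label{eq:sG}
\end{equation}
The matrix $VM^T-MV=2\alpha\tau+O(\tau^2)$ is antisymmetric, so the first factor $M$ may be replaced by $M-1$. Then Eq.~(\ref{eq:alpha}) gives
\begin{equation}
\sG(\tau)=\Tr(D^{-1}K\alpha)+O(\tau)=\sFP+O(\tau).
\label{eq:sG0}
\end{equation}
The function $\sG$ is bounded and decays exponentially as $\tau\to\infty$.

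\section{Two-time probability and detailed imbalance}\label{sec3}

The central limit theorem \cite{Kurtz} and known approximations of $\Pst$ \cite{SB,BLX} do not suffice for our purpose. We need the ratio $\mu(X,Y)/\mu(Y,X)$, with an error much smaller than the non-Gaussian correction, on every time scale. We therefore keep the random walk exactly and multiply it by a Gaussian factor that carries the drift.

\subsection{Random walk}\label{sec3-1}

The method of this subsection is the classical one of Cram\'er and Edgeworth \cite{Petrov}. We have $\langle e^{\vartheta\cdot Z_s}\rangle=e^{s\psi(\vartheta)}$ with $\psi(\vartheta)=\sum_rw_r(e^{\vartheta\cdot r}-1)$. Since $\psi(\vartheta)\le C|\vartheta|^2$ for $|\vartheta|\le1$, Chernoff's bound gives
\begin{equation}
{\rm Prob}(|Z_s|\ge h\sqrt s)\le Ce^{-ch^2}\qquad(1\le h\le\sqrt s).
\label{eq:chernoff}
\end{equation}

Let $b_s$ be the centered Gaussian density with variance $sc_2$. Let $s$ be large, $y=z/\sqrt s$, $1\le h\le s^{1/8}$ and $|y|\le h$. Fourier inversion on a shifted contour gives, for $r\in R\cup\{0\}$,
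\begin{equation}
q_s(z-r)=\frac{1}{(2\pi\sqrt s)^N}\int_{\sqrt s[-\pi,\pi]^N}d\omega\;
e^{s\psi(\zeta/\sqrt s)-\zeta\cdot y+\zeta\cdot r/\sqrt s},\qquad \zeta=c_2^{-1}y+i\omega .
\end{equation}
We write
\[
s\psi(\zeta/\sqrt s)-\zeta\cdot y=-\tfrac12y\cdot c_2^{-1}y-\tfrac12\omega\cdot c_2\omega+\rho(\zeta),\qquad
\rho(\zeta)=\sum_{n\ge3}\frac{s^{1-n/2}}{n!}\,c_n\cdot\zeta^{\otimes n}.
\]
Because $R$ generates the lattice, $\sum_r(1-\cos r\cdot\vartheta)\ge c|\vartheta|^2$ on $[-\pi,\pi]^N$. Hence ${\rm Re}\,\rho-\frac12\omega\cdot c_2\omega\le C-c|\omega|^2$ on the whole contour, and
\begin{equation}
\frac{q_s(z-r)}{b_s(z)}=\bigl\langle e^{\rho(\zeta)+\zeta\cdot r/\sqrt s}\,{\bf 1}_{|\omega|\le s^{1/7}}\bigr\rangle_\omega+O(e^{-cs^{2/7}}).
\label{eq:fourier}
\end{equation}
Here $\omega$ is averaged over the centered Gaussian with variance $c_2^{-1}$. The same formula with $r=0$ and $\rho(-\zeta)$ gives $q_s(-z)/b_s(z)$.

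For $|\omega|\le s^{1/7}$ we have $\rho=O(|\zeta|^3/\sqrt s)=o(1)$. By the definition of $k$, the odd part of $\rho$ is $s^{1-k/2}c_k\cdot\zeta^{\otimes k}/k!+O(|\zeta|^{k+2}s^{-k/2})$. Moreover, $\langle\zeta\rangle_\omega=c_2^{-1}y$ and $\langle|\zeta|^n\rangle_\omega=O(h^n)$. Expanding Eq.~(\ref{eq:fourier}), we obtain
\begin{align}
q_s(z)/b_s(z)&=1+O(h^3s^{-1/2}),\label{eq:wa}\\
q_s(z-r)/q_s(z)&=1+r\cdot c_2^{-1}z/s+O(h^4s^{-1}),\label{eq:wb}\\
\ell_s(z)&=2s^{1-k/2}H(y)+O(h^{k+3}s^{(1-k)/2}).\label{eq:wc}
\end{align}
The function $H(y)=\langle c_k\cdot\zeta^{\otimes k}\rangle_\omega/k!$ is an {\it odd} Hermite polynomial, and $\int b_1H^2=\|c_k\|^2/k!$.

The properties of $\Phi$ now follow. The argument of \S\ref{sec2-3}, with $S=\sum_{\rm jumps}\log(w_r/w_{-r})$, gives $\Phi\le\sth$ and
\begin{equation}
\sum_{|z|>n}q_s\Gamma(\ell_s)\le C(1+s)\,{\rm Prob}(|Z_s|>n)^{1/2}.
\label{eq:wtail}
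\end{equation}
Thus the series for $\Psi$ converges locally uniformly, and $\Phi$ is continuous. It is positive, because $\psi$ is not even. For small $s$ we keep only the terms $z\in R$, for which $q_s(r)=sw_r[1+O(s)]$, and find
\begin{equation}
\Phi(s)=\sth+O(s).
\label{eq:Phi0}
\end{equation}
For large $s$ we take $h=\log s$. The terms with $|y|>h$ are removed by Eqs.~(\ref{eq:chernoff}) and (\ref{eq:wtail}). In the others we use Eqs.~(\ref{eq:wa}) and (\ref{eq:wc}) and $\Gamma(x)=x^2/2+O(|x|^3)$. What remains is a Riemann sum of mesh $s^{-1/2}$ for $2s^{2-k}\int b_1H^2$. Therefore
\begin{equation}
\Psi(s)=A_ks^{2-k}\bigl[1+O(s^{-1/2}\log^Cs)\bigr].
\label{eq:Psi}
\end{equation}
An analogous expansion is known for the relative entropy with respect to the Gaussian \cite{BCG}. Combining these facts, we have $\Psi(s)\ge c\min(s,s^{2-k})$ for all $s>0$.

Finally, $\Phi(s)<\sth$ for $s>0$. Equality in Jensen's inequality would make $S$ a function of $Z_s$, so that $S$ would vanish on every closed path. Then $\log(w_r/w_{-r})=\vartheta\cdot r$ for some $\vartheta$, and $\sth=\vartheta\cdot c_1=0$, which is false.

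\subsection{Transition probability}

From now on we fix
\begin{equation}
\lambda=\Omega^{1/(100k)},\qquad \delta=\lambda^{19}\Omega^{-1/2},\qquad t_0=\lambda^{16}/\Omega,\qquad T=\log^2\Omega,
\end{equation}
and write $s=\Omega t$.

First, consider short times, $\Omega^{-1/2}\le s\le\lambda^{16}$, and let $|\xi|\le\lambda$. A path with at most $\lambda^{18}$ jumps stays in the region $|\xi|\le2\lambda$, where $W_r=\Omega w_r[1+O(\lambda\Omega^{-1/2})]$. Its probability density therefore equals that of the same path of the walk, up to a factor $1+O(\delta)$. For both processes, more than $\lambda^{18}$ jumps occur with probability at most $\exp(-\lambda^{18})$, by comparison with a Poisson variable of mean $Cs$.

On the other hand, $z$ is a sum of at most $C|z|$ elements of $R$. Keeping one such sequence of jumps gives $q_s(z)\ge\exp(-C\lambda^{17}\log\Omega)$ for $|z|\le\lambda^{17}$. Hence
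\begin{equation}
P_t(X,Y)=q_s(z)\,[1+O(\delta)]\qquad(|z|\le\lambda^{17}).
\label{eq:short}
\end{equation}
The event $|z|>\lambda^{17}$ has negligible probability for both processes.

Next, consider $t_0\le t\le T$. We compare $P_t$ with
\begin{equation}
u_t(X,Y)=q_s(z)\,e^{\theta_t(\xi,\eta)},\qquad \theta_t(\xi,\eta)=\log\frac{p_t(\xi,\eta)}{b_t(\eta-\xi)} .
\end{equation}
The function $\theta_t$ is a quadratic polynomial in $(\xi,\eta)$. For $t\le1$ we have $V_t^{-1}=c_2^{-1}/t+O(1)$, so that its terms of order $1/t$ cancel. For $t\ge1$ the matrices $V_t^{-1}$ and $e^{tK}$ are bounded, and the constant term is $O(1+\log t)$. Thus, for $|\xi|,|\eta|\le2\lambda$ and with $\nabla=\partial/\partial\xi$,
\begin{equation}
\theta_t=O(\lambda^2),\quad \nabla\theta_t=O(\lambda),\quad \nabla\nabla\theta_t=O(1),\quad
\theta_{t_0}=O(\lambda|\eta-\xi|+\lambda^2t_0).
\label{eq:theta}
\end{equation}
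With $a=c_2^{-1}(\eta-\xi)/t$, the backward equations for $p_t$ and $b_t$ give
\begin{equation}
\partial_t\theta=K\xi\cdot a+a\cdot c_2\nabla\theta+\bigl[K\xi\cdot\nabla\theta+D:(\nabla\nabla\theta+\nabla\theta\nabla\theta)\bigr].
\label{eq:HJ}
\end{equation}

We fix $Y$ with $|\eta|\le\lambda$, and divide the ball $|\xi|\le\lambda$ into two regions. In the {\it far region} $|\eta-\xi|>\lambda^2\sqrt t$, Eqs.~(\ref{eq:chernoff}) and (\ref{eq:theta}) give $u_t\le C\exp(-c\lambda^4+C\lambda^2)$, and the same holds at the neighboring states. Hence $u_t$, ${\cal L}u_t$ and $\partial_tu_t$ are negligible there.

In the {\it near region} $|\eta-\xi|\le\lambda^2\sqrt t$, we can use \S\ref{sec3-1} with $h=\lambda^2\le s^{1/8}$. Since $b_s(z)=\Omega^{-N/2}b_t(\eta-\xi)$, Eq.~(\ref{eq:wa}) gives
\begin{equation}
u_t=\Omega^{-N/2}p_t(\xi,\eta)\,[1+O(\lambda^6s^{-1/2})].
\label{eq:ugauss}
\end{equation}
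In particular, $u_t$ is bounded on the ball and at its neighboring states. Define
\[
m_r=\frac{q_s(z-r)}{q_s(z)}-1,\qquad d_r=\exp\bigl[\theta_t(\xi+r/\sqrt\Omega,\eta)-\theta_t(\xi,\eta)\bigr]-1 .
\]
The master equation of the walk then yields the identity
\begin{equation}
\frac{({\cal L}-\partial_t)u_t}{u_t}=\sum_r(W_r-\Omega w_r)m_r+\sum_rW_rm_rd_r+\sum_rW_rd_r-\partial_t\theta .
\label{eq:defect}
\end{equation}
From (A1) and Eqs.~(\ref{eq:wb}) and (\ref{eq:theta}), we have $|a|\le C\lambda^2/\sqrt t$ and
\begin{align*}
W_r&=\Omega w_r+\sqrt\Omega\,\xi\cdot\partial_xw_r(x^*)+O(\lambda^2),\\
m_r&=\Omega^{-1/2}\,r\cdot a+O(\lambda^8/\Omega t),\\
d_r&=\Omega^{-1/2}\,r\cdot\nabla\theta+(2\Omega)^{-1}\,rr:(\nabla\nabla\theta+\nabla\theta\nabla\theta)+O(\lambda^3\Omega^{-3/2}).
\end{align*}
We insert these expansions and use $c_1=0$. The three sums in Eq.~(\ref{eq:defect}) reproduce, in order, the three terms on the right-hand side of Eq.~(\ref{eq:HJ}). The errors of the first two are $O(\lambda^4/\sqrt{\Omega t}+\lambda^9/\sqrt\Omega\,t)$, and that of the third is $O(\lambda^3/\sqrt\Omega)$. Therefore, on the whole ball,
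\begin{equation}
|({\cal L}-\partial_t)u_t|\le\beta(t)u_t+\negl,\qquad \beta(t)=C\lambda^9\Omega^{-1/2}(1+1/t),
\label{eq:approx}
\end{equation}
and $\int_{t_0}^T\beta\,dt=O(\delta)$.

Now start the process at $X$ with $|\xi|\le\sqrt\lambda$, and stop it when it leaves the ball. By Eq.~(\ref{eq:lyap}) and Dynkin's formula, it is stopped before the time $T$ with probability $O((\lambda^n+T)/\lambda^{2n})$ for every $n$. This probability is negligible. For $0\le v\le t-t_0$, consider
\[
\exp\Bigl[\pm\int_0^v\beta(t-v')\,dv'\Bigr]\,u_{t-v}(X_v,Y).
\]
By Eq.~(\ref{eq:approx}), up to a negligible term, its drift before stopping is nonnegative for the upper sign and nonpositive for the lower sign. Since $u$ is bounded, Dynkin's formula gives
\begin{equation}
\bigl\langle u_{t_0}(X_{t-t_0},Y)\,{\bf 1}_{\rm not\ stopped}\bigr\rangle=u_t(X,Y)\,[1+O(\delta)]+\negl .
\end{equation}

On the ball we also have $P_{t_0}=u_{t_0}[1+O(\delta)]+\negl$. For $|z|\le\lambda^{17}$ this follows from Eqs.~(\ref{eq:short}) and (\ref{eq:theta}), and otherwise both sides are negligible. The Markov property at the time $t-t_0$ now gives
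\begin{equation}
P_t(X,Y)=u_t(X,Y)\,[1+O(\delta)]+\negl\qquad(|\xi|,|\eta|\le\sqrt\lambda,\ \ t_0\le t\le T).
\label{eq:kernel}
\end{equation}

\subsection{Steady state}

We apply Eq.~(\ref{eq:kernel}) to $\Pst(Y)=\sum_X\Pst(X)P_T(X,Y)$. The states with $|\xi|>\sqrt\lambda$ have negligible weight, because all moments of $\xi$ are bounded. For the other states we use Eq.~(\ref{eq:ugauss}). Since $e^{TK}$ is negligible, $p_T(\xi,\eta)=\varphi(\eta)[1+\negl]$. Thus
\begin{equation}
\Pst(Y)=\Omega^{-N/2}\varphi(\eta)\,[1+O(\delta)]+\negl\qquad(|\eta|\le\sqrt\lambda).
\label{eq:steady}
\end{equation}
Multiplying Eqs.~(\ref{eq:kernel}) and (\ref{eq:steady}), we obtain, for $|\xi|,|\eta|\le\sqrt\lambda$, $t_0\le\tau\le T$ and $s=\Omega\tau$,
\begin{equation}
\mu(X,Y)=\Omega^{-N}G_\tau(\xi,\eta)\,\frac{q_s(z)}{b_s(z)}\,[1+O(\delta)]+\negl .
\label{eq:joint}
\end{equation}
Wherever the additive error can be dropped, the detailed imbalance is therefore
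\begin{equation}
F=\Lambda(\xi,\eta)+\ell_s(z)+O(\delta).
\label{eq:F}
\end{equation}
The first term comes from the circulation, and the second from the individual jumps.

\section{Crossover law}\label{sec4}

In this section $s=\Omega\tau$ and $h=A\sqrt{\log\Omega}$, where $A$ is a sufficiently large constant. Each range of $\tau$ is treated in turn.

\subsection{Many jumps per interval}

Let $t_0\le\tau\le T$, and put
\[
\tau_1=\min(\tau,1),\qquad v=\frac{\eta-\xi}{\sqrt{\tau_1}},\qquad m=\tau_1+s^{2-k}.
\]
Whether $s$ is above or below $\Omega^{1/(k-1)}$, we have $m\ge\Omega^{-(k-2)/(k-1)}$. Hence
\begin{equation}
\delta/\sqrt m\le\lambda^{19}\Omega^{-1/(2k-2)}\le\lambda^{-31},\qquad s^{-1/2}\le\lambda^{-8}.
\label{eq:small}
\end{equation}

In the variables $(\xi,v)$, the function $\tau_1^{N/2}G_\tau$ is a centered Gaussian density whose variance is bounded above and below uniformly in $\tau$. This follows from $c\tau_1\le V_\tau\le C\tau_1$ and $e^{\tau K}-1=O(\tau_1)$. The function $\Lambda$ equals $\theta_\tau(\xi,\eta)-\theta_\tau(\eta,\xi)+\log[\varphi(\xi)/\varphi(\eta)]$. It is thus a quadratic form in $(\xi,\eta)$ with bounded coefficients, and it vanishes for $\xi=\eta$. Consequently, it is $\sqrt{\tau_1}$ times a quadratic form in $(\xi,v)$ with bounded coefficients. We also put
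\[
\ell^0=2s^{1-k/2}H\bigl((\eta-\xi)/\sqrt\tau\bigr),
\]
which is $s^{1-k/2}$ times an odd polynomial in $v$ with bounded coefficients.

Let ${\cal G}$ be the symmetric set on which $|\xi|,|\eta|,|v|\le h$. We first show that its complement can be dropped. The pairs with $|\xi|$ or $|\eta|$ above $\sqrt\lambda$ have negligible weight. By Eq.~(\ref{eq:kernel}), so do the remaining pairs in the far region. For all other pairs, Eqs.~(\ref{eq:wa}) and (\ref{eq:joint}) give $\mu\le2\Omega^{-N}G_\tau+\negl$. Thus $\mu({\cal G}^c)\le\Omega^{C-cA^2}$. By Eq.~(\ref{eq:tail}), the complement contributes less than $\Omega^{-2}$ to $\Sigma_\Omega$ when $A$ is large.

On ${\cal G}$, the function $G_\tau$ exceeds a fixed negative power of $\Omega$, so the additive error in Eq.~(\ref{eq:joint}) can be dropped. Equations (\ref{eq:wa}), (\ref{eq:wc}), (\ref{eq:F}) and (\ref{eq:small}) give
\[
\mu=\Omega^{-N}G_\tau[1+O(h^3\lambda^{-8})],\qquad F=\Lambda+\ell^0+O(h^{k+3}\lambda^{-8}\sqrt m),
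\]
and $|\Lambda|+|\ell^0|\le Ch^k\sqrt m$. By Eq.~(\ref{eq:Gamma}),
\begin{equation}
\Sigma_\Omega(\tau)=\Omega^{-N}\sum_{\cal G}G_\tau\,\Gamma(\Lambda+\ell^0)+O(\lambda^{-7}m)
=\int G_\tau\,\Gamma(\Lambda+\ell^0)+O(\lambda^{-7}m).
\label{eq:integral}
\end{equation}
In the last step we extended the sum to the whole lattice, at the cost $\Omega^{C-cA^2}$, and regarded it as a Riemann sum in $(\xi,v)$. Its mesh is at most $\lambda^{-8}$, and the gradient of the integrand is bounded by $m$ times a fixed polynomial times a fixed Gaussian.

The integral separates because of parity. Under $(\xi,\eta)\to(-\xi,-\eta)$, the functions $G_\tau$ and $\Lambda$ are even, while $\ell^0$ is odd. We may therefore replace $\Gamma(\Lambda+\ell^0)$ by
\[
\tfrac12\bigl[\Gamma(\Lambda+\ell^0)+\Gamma(\Lambda-\ell^0)\bigr]
=\Gamma(\Lambda)+\tfrac12(\ell^0)^2\bigl[1+O(|\Lambda|+|\ell^0|)\bigr].
\]
The first term integrates to $\tau\sG(\tau)$. The variable $(\eta-\xi)/\sqrt\tau$ is Gaussian with variance $c_2+O(\tau_1)$. Hence the second term integrates to
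\[
A_ks^{2-k}+O\bigl(s^{2-k}(\sqrt{\tau_1}+s^{1-k/2})\bigr)=A_ks^{2-k}+O(s^{1-k/2}m).
\]
Since $s^{1-k/2}\le\lambda^{-8}$, comparison with Eq.~(\ref{eq:Psi}) gives
\begin{equation}
\Sigma_\Omega(\tau)=\Psi(s)+\tau\sG(\tau)+O\bigl(\lambda^{-7}[\tau+\Psi(s)]\bigr).
\label{eq:goal}
\end{equation}

\subsection{Few jumps per interval}

Let $\Omega^{-1/2}\le s\le\lambda^{16}$. Then $\Psi(s)\ge c\,\Omega^{-1/2}$, so that $\delta/\sqrt\Psi=O(\lambda^{-7})$. We now let ${\cal G}$ be the symmetric set on which $|\xi|,|\eta|\le h$ and $|z|\le\lambda^{17}$. By Eq.~(\ref{eq:steady}), $\Pst(|\xi|>h/2)\le\Omega^{C-cA^2}$, and $|z|>\lambda^{17}$ is negligible for $|\xi|\le h$. The complement of ${\cal G}$ therefore again contributes less than $\Omega^{-2}$.

On ${\cal G}$, Eq.~(\ref{eq:steady}) gives $\Pst(X)/\Pst(Y)=1+O(\delta)$. Together with Eq.~(\ref{eq:short}), this yields
\[
\mu=\Pst(X)q_s(z)[1+O(\delta)],\qquad F=\ell_s(z)+O(\delta).
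\]
The set ${\cal G}$ contains all pairs with $|\xi|\le h/2$ and $|z|\le\lambda^{17}$. Hence, by Eq.~(\ref{eq:wtail}), $\sum_{\cal G}\Pst q_s\Gamma(\ell_s)=\Psi+O(\Omega^{-2})$. Equation (\ref{eq:Gamma}) and the Schwarz inequality now give
\begin{equation}
\Sigma_\Omega(\tau)=\Psi+O(\delta\Psi+\delta\sqrt\Psi+\delta^2)=\Psi\,[1+O(\lambda^{-7})].
\end{equation}
Since $\tau\sG(\tau)=O(\lambda^{16}/\Omega)=O(\lambda^{-7}\Psi)$, Eq.~(\ref{eq:goal}) holds in this range too.

\subsection{The two ends}

Let $s<\Omega^{-1/2}$. For $|\xi|\le h$ we have $f_r=\log(w_r/w_{-r})+O(\delta)$ by Eq.~(\ref{eq:steady}). The other states contribute $O(\Omega^{-2})$ to $\sigma_\Omega(0)$, by the Schwarz inequality. Thus $\sigma_\Omega(0)=\Omega\sth[1+O(\delta)]$. Choose $n$ with $\Omega^{-1/2}\le ns\le2\Omega^{-1/2}$. The preceding subsection and Eq.~(\ref{eq:Phi0}) give $\sigma_\Omega(n\tau)=\Omega\sth[1+O(\lambda^{-7})]$. By Eq.~(\ref{eq:mono}), the same holds for $\sigma_\Omega(\tau)$, and Eq.~(\ref{eq:goal}) follows.

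Let $\tau>T$, and choose $n$ with $T/2\le\tau/n\le T$. For all $\tau'\ge T/2$, we have $\sG(\tau')=\negl$ and $\Omega\Phi(\Omega\tau')=O(1/\Omega)$. Thus $0\le\sigma_\Omega(\tau)\le\sigma_\Omega(\tau/n)=O(\lambda^{-7})$, and Eq.~(\ref{eq:goal}) holds again.

\subsection{Result}

We divide Eq.~(\ref{eq:goal}) by $\tau$ and note that $\lambda^{-7}\le\Omega^{-1/(15k)}$. We have thus proved the following.

\medskip
\noindent{\bf Crossover law.} {\it Assume {\rm(A1)--(A4)}, and define $\Phi$ and $\sG$ by Eqs.~{\rm(\ref{eq:Phi})} and {\rm(\ref{eq:sG})}. Then, for large $\Omega$ and uniformly in $\tau>0$,}
\begin{equation}
\sigma_\Omega(\tau)=\Omega\Phi(\Omega\tau)+\sG(\tau)+O\bigl(\Omega^{-1/(15k)}[1+\Omega\Phi(\Omega\tau)]\bigr).
\label{eq:law}
\end{equation}

Let $\Omega\to\infty$, with $\tau$ depending on $\Omega$, and put $\tau_c=\Omega^{-(k-2)/(k-1)}$. The properties of $\Phi$ in \S\ref{sec3-1} and Eq.~(\ref{eq:sG0}) give three consequences.
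\begin{itemize}
\item[(i)] $\sigma_\Omega(\tau)/\Omega\to\sth$ if and only if $\Omega\tau\to0$.
\item[(ii)] If $\Omega\tau\to\infty$ and $\tau\to0$, then
\begin{equation}
\sigma_\Omega(\tau)=-\Tr(\alpha D^{-1}\alpha g)+A_k\Bigl(\frac{\tau_c}{\tau}\Bigr)^{k-1}[1+o(1)]+o(1).
\label{eq:power}
\end{equation}
\item[(iii)] If $\tau\to0$, then $\sigma_\Omega(\tau)\to\sFP$ if and only if $\tau/\tau_c\to\infty$.
\end{itemize}
For $c_3\ne0$, the second term of Eq.~(\ref{eq:power}) is $\|c_3\|^2/(3\Omega\tau^2)$, and $\tau_c=\Omega^{-1/2}$.

In particular, the two entropy productions compared in Ref.~\cite{TS} correspond to the two orders of the limits:
\begin{equation}
\lim_{\Omega\to\infty}\lim_{\tau\to0}\frac{\sigma_\Omega(\tau)}\Omega=\sth,\qquad
\lim_{\tau\to0}\lim_{\Omega\to\infty}\sigma_\Omega(\tau)=\sFP .
\end{equation}
For $\Omega^{-1}\ll\tau\ll\tau_c$ neither value applies. The displacement in one interval is then asymptotically Gaussian, but its small odd cumulant carries more irreversibility than the circulation does.

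\section{Examples}\label{sec5}

\subsection{One-dimensional diffusion system}\label{sec5-1}

Both examples of Ref.~\cite{TS} are chains of the form
\begin{equation}
{\rm A}\rightleftharpoons{\rm N}_1\rightleftharpoons\cdots\rightleftharpoons{\rm N}_{L-1}\rightleftharpoons{\rm B}\qquad(L\ge3),
\end{equation}
with all rate constants equal to $\kappa$. The reservoir concentrations $n_0=a$ and $n_L=b$ are positive and unequal. The steady profile $n_i$ is linear, and the flux is $J=\kappa(a-b)/L$. The NESS is a product of Poisson distributions, so that (A1)--(A4) hold and $V={\rm diag}(n_i)$.

The jumps are $\pm r_i$, with $r_i=e_{i+1}-e_i$ for $0\le i<L$. Here the $e_i$ are the unit vectors and $e_0=e_L=0$. With $\rho_i=1/[\kappa(n_i+n_{i+1})]$, we have
\[
c_2=\sum_i\frac{r_ir_i^T}{\rho_i},\qquad c_3=J\sum_ir_i^{\otimes3},\qquad \alpha e_i=-\frac J2(r_{i-1}+r_i).
\]
Thus $k=3$. The only linear relation among the $r_i$ is $\sum_ir_i=0$. Hence the matrix $r_i\cdot c_2^{-1}r_j/\sqrt{\rho_i\rho_j}$ is the orthogonal projection along the vector $(\sqrt{\rho_i})$, i.e.,
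\[
\gamma_{ij}\equiv r_i\cdot c_2^{-1}r_j=\rho_i\delta_{ij}-\frac{\rho_i\rho_j}{\sum_l\rho_l}.
\]
The two coefficients in Eq.~(\ref{eq:power}) are therefore
\begin{equation}
\sFP=\frac{J^2}2\sum_{i=1}^{L-1}\frac{\gamma_{i-1,i-1}+2\gamma_{i-1,i}+\gamma_{ii}}{n_i},\qquad
A_3=\frac{J^2}3\sum_{i,j}\gamma_{ij}^3 .
\end{equation}
For $L=3$, with $\Delta=23a^2+62ab+23b^2$, we find
\begin{equation}
\sigma_\Omega(\tau)\simeq\frac{4\kappa(a-b)^2}{\Delta}+\frac{486(a-b)^2(a+b)^3}{\kappa\Delta^3\,\Omega\tau^2}
\qquad(\Omega^{-1}\ll\tau\ll1).
\end{equation}
The first term is the value obtained in Ref.~\cite{TS}.

For general $L$, to leading order in $a-b$ and with $\bar n=(a+b)/2$, we have $\gamma_{ij}=(\delta_{ij}-1/L)/(2\kappa\bar n)$. This gives
\begin{equation}
\sigma_\Omega(\tau)\simeq\frac{J^2(L-1)(L-2)}{2\kappa\bar n^2L}\left[1+\frac1{12\,\Omega\bar n\,(\kappa\tau)^2}\right]
\qquad(\Omega^{-1}\ll\tau\ll1).
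\end{equation}
The factor in brackets is independent of $L$. Its two terms are equal when each bond is crossed $(\Omega\bar n/3)^{1/2}$ times per interval, a number that diverges with the system size.

\subsection{Nonlinear chemical reaction network}\label{sec5-2}

Next, consider one species with the reactions ${\rm A}_j\rightleftharpoons j{\rm X}$ for $j=1,\dots,p$, where $p\ge2$. The mass-action rates are
\begin{equation}
W_j=\Omega(1+J_j),\qquad W_{-j}=\Omega^{1-j}X(X-1)\cdots(X-j+1).
\label{eq:family}
\end{equation}
We take $|J_j|<1$ and $\sum_jjJ_j=0$, with the $J_j$ not all zero. Then $c_1(x)=\sum_jj(1-x^j)$ and $x^*=1$, and (A1), (A2) and (A4) hold.

To check (A3), note that $\sqrt\Omega\,c_1(x)=-\xi\sum_jj(1+x+\dots+x^{j-1})$ and $1+x\le2+|\xi|$. Taylor's formula then gives, for all $X\ge0$,
\[
{\cal L}\xi^{2n}\le(1+x)^{p-1}\bigl[-c\,\xi^{2n}+C(1+|\xi|)^{2n-1}\bigr]\le-c'\xi^{2n}+C',
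\]
with constants depending on $n$. By the Foster-Lyapunov criterion \cite{MT}, the process is positive recurrent and $\langle\xi^{2n}\rangle\le C'/c'$. Since $n$ is arbitrary, (A3) follows.

The odd moments are $c_n=\sum_jj^nJ_j$. The $p-1$ linear equations $c_1=c_3=\dots=c_{2p-3}=0$ have a nonzero solution, which can be scaled so that $|J_j|<1$. For this solution $k=2p-1=|R|-1$. Thus every odd $k\ge3$ occurs, and the bound $k\le|R|-1$ is attained. Since $N=1$, the circulation vanishes, and only the power law remains in Eq.~(\ref{eq:power}).

\section{Path weight principle}\label{sec6}

For the chain of \S\ref{sec5-1}, the path weight principle replaces Eq.~(\ref{eq:TS}) by $-2\kappa^{-1}\Omega\Tr(\alpha g\alpha)$. Tomita and Sano expected the principle to extend to master equations with small jumps \cite{TS}.

First, let us see why it works for the chain. Consider any reversible network of conversions ${\rm X}_i\rightleftharpoons{\rm X}_j$ connected to reservoirs. We label the reservoirs collectively by $0$ and denote the steady one-way flux from $i$ to $j$ by $w_{ij}$. Since $V={\rm diag}(x_i^*)$, Eq.~(\ref{eq:alpha}) gives
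\begin{equation}
\alpha_{ij}=\tfrac12(w_{ij}-w_{ji}),\qquad D_{ij}=-\tfrac12(w_{ij}+w_{ji})\qquad(i\ne j).
\end{equation}
These relations extend to the label $0$ if $\alpha_{i0}$ and $D_{i0}$ are defined by making the row sums vanish. Hence $\alpha$ and $D$ determine all the rates $w_r$, and with them the whole function $\Phi$. In particular, $(c_3)_{iij}=2\alpha_{ij}$ and
\begin{equation}
\sth=4\sum_{0\le i<j\le N}\alpha_{ij}\,{\rm artanh}\,\frac{\alpha_{ij}}{|D_{ij}|},
\label{eq:linear}
\end{equation}
where the sum runs over connected pairs. This is the flux-affinity sum rewritten in Gaussian quantities.

For the chain near equilibrium, each of the $L$ bonds contributes $J^2/\kappa\bar n$ to Eq.~(\ref{eq:linear}). The path weight expression is $(L-2)\Omega J^2/\kappa\bar n$ to the same order. It is thus the quadratic approximation of Eq.~(\ref{eq:linear}) without the two reservoir bonds. The ratio $(L-2)/L$ accounts both for the agreement at large $L$ and for the factor $1/3$ found at $L=3$ in Ref.~\cite{TS}.

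Second, the principle cannot hold in general. That the Fokker-Planck equation loses information on the rates was emphasized in Ref.~\cite{Busiello}, and Eq.~(\ref{eq:family}) gives an explicit mass-action example. Take $p=3$ and
\begin{equation}
(J_1,J_2,J_3)=\varepsilon\,(3,-3,1),\qquad|\varepsilon|<\tfrac13 .
\end{equation}
Then $\sum_jjJ_j=\sum_jj^2J_j=0$. The first two jump moments are therefore independent of $\varepsilon$ at every state, and so is even the nonlinear Fokker-Planck equation. Nevertheless,
\begin{equation}
\sth=3\varepsilon\log\frac{1+3\varepsilon}{1-3\varepsilon}+\varepsilon\log(1+\varepsilon)=19\varepsilon^2+O(\varepsilon^3).
\end{equation}
No rule based on the Fokker-Planck equation and the set of jumps can reproduce this value, even near equilibrium. The sampled master equation does detect it. For $\varepsilon\ne0$ we have $c_2=28$ and $c_3=6\varepsilon$, so that $\sigma_\Omega(\tau)\simeq12\varepsilon^2/(28^3\,\Omega\tau^2)$ for $\Omega^{-1}\ll\tau\ll\Omega^{-1/2}$.

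\section{Concluding remarks}\label{sec7}

We have proved that the thermodynamic entropy production and the Tomita-Sano expression are both properties of the master equation, seen at different time resolutions. The sampled entropy production is the sum of a jump part and a circulation part, which decouple because they have opposite parity. The jump part decays only as a power of the sampling interval. For this reason the circulation dominates only beyond a time of order $\Omega^{-(k-2)/(k-1)}$, rather than $\Omega^{-1}$.

The result has several limitations. The exponent $1/(15k)$ of the error was chosen for convenience, and we do not expect it to be optimal. If $\alpha=0$ and $\tau\gg\tau_c$, the law shows that $\sigma_\Omega(\tau)$ tends to zero but need not give its leading term. As in the Schnakenberg-Gaspard expression used in Ref.~\cite{TS}, reactions with the same jump $r$ are counted together, so dissipation in cycles among them is not included in $\sth$. Finally, linear stability of the fixed point is essential in the proof. The corresponding laws at bifurcations and on limit cycles remain to be determined.

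\end{document}
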